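\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{{\mathcal M}(\mathbb R^2)}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Critical mass for the Keller--Segel system]
{The critical mass of the parabolic-parabolic\\ Keller--Segel system on the plane\\
with a slowly relaxing chemoattractant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubly parabolic Keller--Segel system on the plane, started without
chemoattractant, is known to have global solutions of any prescribed mass once the
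relaxation time $\tau$ of the chemical is large. We show that the admissible mass is
asymptotically equal to $4\pi\tau/\log\tau$. Every finite signed measure of total
variation below $(4\pi-o(1))\tau/\log\tau$ gives rise to a global-in-time solution.
Conversely, if the chemical is not degraded, every nonnegative, radial, rapidly
decreasing initial density of mass above $(4\pi+o(1))\tau/\log\tau$ leads to
finite time blowup. With degradation, this holds for sufficiently concentrated
rescalings of such densities.

\medskip
\noindent{\bf Key words and phrases:} chemotaxis, doubly parabolic Keller--Segel
system, critical mass, measures as initial data, finite time blowup.

\noindent{\bf 2020 Mathematics Subject Classification:} 35Q92, 35K40, 35B44.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for the chemotaxis system
\begin{align}
u_t&=\nabla\cdot(\nabla u-u\nabla v), && x\in\R^2,\ t>0,\label{pop}\\
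\tau v_t&=\Delta v-\gamma v+u, && x\in\R^2,\ t>0,\label{ch}\\
u(\cdot,0)&=u_0,\qquad v(\cdot,0)=0.\label{ini}
\end{align}
Cells of density $u$ diffuse and climb the gradient of the concentration $v$ of a
substance which they produce. The parameter $\tau>0$ is the relaxation time of this
substance, and $\gamma\ge0$ is its degradation rate. The initial datum belongs to
the space $\MM$ of finite signed Radon measures, normed by the total variation.
The mass $M=\int u\dd x$ does not depend on time.

For $\tau=\gamma=0$, the value $M=8\pi$ separates global existence from blowup, see
\cite{BDP}. For $\tau>0$, nonnegative solutions with $M\le8\pi$ are still global
\cite{CC,M1,H}, but problem \eqref{pop}--\eqref{ini} admits much larger data when
$\tau$ is large. Biler, Guerra and Karch \cite[Th.~1]{BGK} proved that each
$u_0\in\MM$ yields a global solution for all $\tau\ge\tau(u_0)$. Their argument
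requires $\|u_0\|_{\MM}\le c_\delta\tau^{1/2-\delta}$ with some $\delta>0$, and a
related result for integrable data is in \cite{CEM}. The best condition known to us,
\begin{equation}\label{BBB}
\|\widehat u_0\|_\infty\le c\,\frac{\tau}{(\log\tau)^3},
\end{equation}
is due to Biler, Boritchev and Brandolese \cite{BBB1}. They suggested that
\eqref{BBB} is optimal up to a logarithmic factor, on the basis of blowup results
for two toy models \cite{BBB2}.

We find the correct power of the logarithm, together with the sharp constant.
Our main result is the following.

\begin{thm}\label{T1}
For every $\theta\in(0,1)$ there is $\tau_\theta>1$ with the following property.
If $\tau\ge\tau_\theta$, $\gamma\ge0$, and $u_0\in\MM$ satisfies
\begin{equation}\label{size}
\|u_0\|_{\MM}\le\theta\,\frac{4\pi\tau}{\log\tau},
\end{equation}
then problem \eqref{pop}--\eqref{ini} has a global mild solution
$u\in{\mathcal C}_{\rm w}([0,\infty);\MM)$, smooth for $t>0$, such that
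\begin{equation}\label{esti}
\sup_{t>0}t^{1-1/p}\|u(t)\|_p\le\frac{\|u_0\|_{\MM}}{1-\theta},
\qquad 1\le p\le\infty .
\end{equation}
It is nonnegative if $u_0\ge0$, and bounded if $u_0\in L^1\cap L^\infty$.
\end{thm}

Thus, for a datum of large total variation $M$, one may take
$\tau(u_0)=(1+o(1))\frac{M\log M}{4\pi}$. The values obtained from \cite{BGK} and
\cite{BBB1} are $C_\delta M^{2+\delta}$ and $CM(\log M)^3$, respectively.
The norms in \eqref{BBB} and \eqref{size} coincide for nonnegative measures.
For data changing sign the first one can be smaller, so \eqref{BBB} also covers
some oscillating data to which Theorem~\ref{T1} does not apply.

The next theorem shows that the constant $4\pi$ cannot be increased. For
$u_0\in L^1\cap L^\infty$, the \emph{regular solution} is the unique maximal mild
solution which is locally bounded in time with values in $L^1\cap L^\infty$.
We call $u_0$ \emph{rapidly decreasing} if $(1+|x|)^ku_0\in L^\infty$ for all $k$.

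\begin{thm}\label{T2}
There are absolute constants $\tau_0$ and $C_0$ with the following property. Let
$\tau\ge\tau_0$, and let $u_0\ge0$ be radial and rapidly decreasing, with
\begin{equation}\label{big}
M=\int_{\R^2}u_0\dd x>\frac{4\pi\tau}{\log\tau}\Big(1+\frac{C_0}{\log\tau}\Big).
\end{equation}
Then there is $\gamma_0=\gamma_0(u_0,\tau)>0$ such that, for each
$\gamma\in[0,\gamma_0]$, the regular solution of \eqref{pop}--\eqref{ini} blows up
in a finite time.
\end{thm}

Radial solutions blowing up on the plane were obtained by Mizoguchi \cite{M2,M3},
after the work \cite{W,MW} on balls. Her criterion applies for $M>8\pi$, but it
requires a condition on the free energy of the initial pair $(u_0,v_0)$.
In Theorem~\ref{T2} we have $v_0=0$, and for $\gamma=0$ the mass alone forces blowup.

\begin{rem}
Here is a heuristic explanation of the threshold. For $M\ll\tau$ the function
$u\ex^{-v}$ stays close to $\ex^{t\Delta}u_0$, even where $u$ does not.
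Moreover, $\psi=1-\ex^{-v}$ nearly solves $\tau\psi_t=\Delta\psi+u\ex^{-v}$.
For $u_0=M\delta_0$ this gives $\psi(0,t)\approx\frac{M\log\tau}{4\pi\tau}$, while
$\psi$ must remain below $1$.

The unknown $u\ex^{-v}$ is a classical tool for models with a nondiffusing signal,
see e.g.\ \cite{CPZ}. For self-similar solutions, the constraint $\psi<1$ was
exploited by Biler, Corrias and Dolbeault \cite[Sec.~2]{BCD}, and inequality
\eqref{upper} below is a time averaged analogue of their estimate.
\end{rem}

The two theorems together determine the smallest mass for which blowup can occur.

\begin{cor}\label{C}
Let $M_*(\tau,\gamma)$ be the infimum of $\|u_0\|_1$ over all
$u_0\in L^1\cap L^\infty$ whose regular solution blows up in a finite time. Then,
uniformly in $\gamma\ge0$,
$$M_*(\tau,\gamma)=(1+o(1))\frac{4\pi\tau}{\log\tau}\qquad\text{as }\tau\to\infty .$$
\end{cor}

\section{Preliminaries}

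We write $\e=1/\tau$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. Weak continuity
in $\MM$ refers to continuous test functions with compact support. The heat
semigroup satisfies
\begin{equation}\label{heat}
\|\nabla^k\ex^{t\Delta}f\|_q\le Ct^{-k/2+1/q-1/r}\|f\|_r\quad(1\le r\le q\le\infty),
\qquad \|\ex^{t\Delta}f\|_\infty\le\frac{\|f\|_1}{4\pi t}.
\end{equation}
We also need maximal regularity. If $1<p<\infty$ and
$g(t)=\int_{t_1}^t\ex^{\e(t-s)(\Delta-\gamma)}f(s)\dd s$, then
\begin{equation}\label{MR}
\|g_t\|_{L^p(\R^2\times(t_1,t_2))}+\|\e\Delta g\|_{L^p(\R^2\times(t_1,t_2))}
\le C_p\|f\|_{L^p(\R^2\times(t_1,t_2))},
\end{equation}
where $C_p$ depends on $p$ only. For $\e=1$, $\gamma=0$, see
\cite[Ch.~IV, \S3]{LSU}. The general case follows by rescaling $x$, because
$\|\e\gamma g\|_{L^p}\le\|f\|_{L^p}$ by the Young inequality.

A \emph{mild solution} of \eqref{pop}--\eqref{ini} is a solution of
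\begin{equation}\label{D}
\begin{split}
u(t)&=\ex^{t\Delta}u_0-\int_0^t\nabla\ex^{(t-s)\Delta}\cdot(u\nabla v)(s)\dd s,\\
v(t)&=\e\int_0^t\ex^{\e(t-s)(\Delta-\gamma)}u(s)\dd s .
\end{split}
\end{equation}

Let us recall the standard local theory for $u_0\in L^1\cap L^\infty$. Since
$\|\nabla v(t)\|_p\le C\sqrt{\e t}\,\sup_{s\le t}\|u(s)\|_p$, the contraction
principle in $L^\infty(0,t_0;L^1\cap L^\infty)$ solves \eqref{D} on an interval
$[0,t_0]$. Both $t_0$ and the bounds on $[0,t_0]$ are independent of $\gamma$.
This solution extends to the regular solution on $[0,T_{\max})$, and
$\|u(t)\|_\infty$ is unbounded if $T_{\max}<\infty$. By parabolic regularity, all
derivatives of $u$ and $v$ are bounded in $L^1\cap L^\infty$ on compact subsets of
$(0,T_{\max})$.

Equation \eqref{pop} is then a linear Fokker--Planck equation with a bounded drift.
Hence $\|u(t)\|_1\le\|u_0\|_1$, and $u,v>0$ for $t>0$ if $0\le u_0\not\equiv0$.
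Radial symmetry is preserved. If $u_0$ is rapidly decreasing, the same estimates
with polynomial weights show that $u$, $v$ and their derivatives are rapidly
decreasing for $t>0$, and that $\int|x|^2|u(t_0)|\dd x$ is bounded independently
of $\gamma$.

The scaling
\begin{equation}\label{scal}
(u,v,\gamma)\longmapsto
\big(\lambda^2u(\lambda x,\lambda^2t),\ v(\lambda x,\lambda^2t),\ \lambda^2\gamma\big)
\end{equation}
maps solutions to solutions and preserves $\tau$ and $\|u_0\|_1$.
Finally, in terms of
$$w=\e u,\qquad z=w\ex^{-v},$$
the system becomes
\begin{equation}\label{z}
\ex^vz_t-\nabla\cdot(\ex^v\nabla z)=-v_tw,\qquad v_t=\e(\Delta-\gamma)v+w .
\end{equation}

\section{Proof of the main result}

We first derive a priori estimates for regular solutions, and then approximate
measures by bounded functions. The estimates come from two lemmata. The first
controls $z$ as long as $v$ is bounded, and the second controls $v$ in terms of $z$.
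In both of them $u$ is a regular solution of arbitrary sign, $T<T_{\max}$,
$\tau\ge2$, $w_0=\e u_0$, and $m=\|w_0\|_1\in(0,1]$. The constants $C$ depend only
on the number $K>0$ in the statements, and not on $\tau$, $\gamma$, $m$ or $T$.

\begin{lem}\label{Lz}
If $|v|\le K$ and $|z|\le m/t$ on $\R^2\times(0,T]$, then
$$\|z(t)-\ex^{t\Delta}w_0\|_\infty\le Cm^{3/2}t^{-1},\qquad 0<t\le T.$$
\end{lem}

\begin{proof}
By \eqref{scal} it suffices to treat $t=T=1$. Put
$$h=\ex^{t\Delta}w_0,\qquad d=z-h,\qquad b=\ex^v-1,\qquad
\Pi=\R^2\times(\tfrac12,1).$$
The assumptions, the bound $\|w(t)\|_1\le m$ and \eqref{D} give, for each fixed
$p\in[1,\infty)$,
\begin{equation}\label{basic}
\|w(t)\|_p+\|z(t)\|_p\le Cmt^{-1+1/p},\qquad \|v(t)\|_p+\|b(t)\|_p\le Cmt^{1/p}.
\end{equation}

\emph{Step 1. Estimates of $v_t$ and $\nabla z$.}
For $t>\frac14$ we have
$$v(t)=\ex^{\e(t-1/4)(\Delta-\gamma)}v(\tfrac14)
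+\int_{1/4}^t\ex^{\e(t-s)(\Delta-\gamma)}w(s)\dd s .$$
The time derivative of the first term is bounded in $L^3$ by
$C(t-\frac14)^{-1}\|v(\frac14)\|_3$, and \eqref{MR} applies to the second. Therefore
\begin{equation}\label{vt}
\|v_t\|_{L^3(\Pi)}\le Cm .
\end{equation}
Multiplying the first equation in \eqref{z} by $z$, we find
$$\frac{\rm d}{{\rm d}t}\int\ex^vz^2\dd x+2\int\ex^v|\nabla z|^2\dd x
=-\int v_t\ex^vz^2\dd x .$$
Hence $\|\nabla z\|_{L^2(\Pi)}\le Cm$, by \eqref{basic} and \eqref{vt}.
Applying this to the rescaled solutions \eqref{scal}, we get
\begin{equation}\label{gradz}
\int_{t/2}^t\|\nabla z(s)\|_2\dd s\le Cm,\qquad 0<t\le1 .
\end{equation}

\emph{Step 2. An integral estimate of $d$.}
Since $w=z+zb$ and $w\nabla v=\nabla(zb)-b\nabla z$, formula \eqref{D} reads
$$d(t)=-(zb)(t)-\Delta\int_0^t\ex^{(t-s)\Delta}(zb)(s)\dd s
+\int_0^t\nabla\ex^{(t-s)\Delta}\cdot(b\nabla z)(s)\dd s .$$
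By \eqref{basic}, $\|(zb)(s)\|_{3/2}\le Cm^2s^{-1/3}$. So, by maximal regularity
for the heat equation, the first two terms have norm at most $Cm^2$ in
$L^{3/2}(\R^2\times(0,1))$. The same holds for the third term, by the Young
inequality in time. Indeed, $t^{-1/2}\in L^{3/2}(0,1)$, and \eqref{gradz} on
dyadic intervals gives
$$\int_0^1\|b\nabla z\|_{3/2}\dd s\le\int_0^1\|b\|_6\|\nabla z\|_2\dd s
\le Cm^2\sum_{j\ge0}2^{-j/6}.$$
As $|d|\le Cm$ on $\Pi$, interpolation yields
\begin{equation}\label{d3}
\|d\|_{L^3(\Pi)}\le Cm^{3/2}.
\end{equation}

\emph{Step 3. The uniform estimate.}
We use the truncation method of De Giorgi and Stampacchia. The function
$g=m^{-3/2}(2t-1)d$ vanishes at $t=\frac12$ and solves
$\ex^vg_t-\nabla\cdot(\ex^v\nabla g)=f_0+\nabla\cdot f_1$ in $\Pi$, where
$$f_0=m^{-3/2}\big(2\ex^vd-(2t-1)(v_tw+b\Delta h)\big),\qquad
f_1=m^{-3/2}(2t-1)\,b\nabla h .$$
For $k>0$ let $g_k=(g-k)_+$, and let $\omega(k)$ be the measure of
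$\{g>k\}\cap\Pi$. Testing with $g_k$ gives
$$\frac12\frac{\rm d}{{\rm d}t}\int\ex^vg_k^2+\int\ex^v|\nabla g_k|^2
=\int\big(f_0+\tfrac12v_t\ex^vg_k\big)g_k-\int f_1\cdot\nabla g_k .$$
On $\Pi$ we have $|w|+|\nabla h|+|\Delta h|\le Cm$ and $g_k\le Cm^{-1/2}$. Thus
\eqref{basic}, \eqref{vt} and \eqref{d3} imply
$$\|f_0+\tfrac12v_t\ex^vg_k\|_{L^3(\Pi)}+\|f_1\|_{L^{12}(\Pi)}\le C .$$
Let $X_k^2=\sup_{1/2<t<1}\|g_k(t)\|_2^2+\|\nabla g_k\|_{L^2(\Pi)}^2$. The inequality
$\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ gives $\|g_k\|_{L^4(\Pi)}\le CX_k$. Since
$1-\frac13-\frac14=1-\frac1{12}-\frac12=\frac5{12}$, the H\"older inequality leads to
$X_k^2\le CX_k\,\omega(k)^{5/12}$. Consequently,
$$\omega(l)\le C(l-k)^{-4}\omega(k)^{5/3},\qquad l>k>0 .$$
Moreover, $\omega(1)\le C$ by \eqref{d3}. Put $k_j=1+R(1-2^{-j})$. If $R=R(K)$ is
large, induction gives $\omega(k_j)\le2^{-6j}\omega(1)$, so $g\le1+R$ in $\Pi$.
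The same argument applies to $-g$, and we conclude by letting $t\to1$.
\end{proof}

To treat all signs and all $\gamma\ge0$ at once, we introduce the majorant
$$\bar v(t)=\int_0^t\ex^{\e(t-s)\Delta}|w(s)|\dd s\ \ge\ |v(t)| .$$

\begin{lem}\label{Lv}
If $\bar v\le K$ and $|z|\le\alpha/t$ on $\R^2\times(0,T]$, then on this set
$$1-\ex^{-\bar v}\le\alpha\log\tau+Cm .$$
\end{lem}

\begin{proof}
Let $\lambda=\ex^K$ and $H(r)=\exp\big(\lambda(1-\ex^{-r})\big)$. Then
$$H'=\lambda\ex^{-r}H,\qquad
H''=\lambda\ex^{-r}(\lambda\ex^{-r}-1)H\ge0\quad\text{on }[0,K].$$
For $t>0$, the function $\bar v$ is a classical solution of
$\bar v_t-\e\Delta\bar v=|w|$, and $|w|\le|z|\ex^{\bar v}$. So the bounded function
$f=H(\bar v)$ satisfies the linear inequality
$$f_t-\e\Delta f\le H'(\bar v)|w|\le\lambda\alpha t^{-1}f .$$
We apply the comparison principle on the time interval $[\e t,t]$. Since
$f\le1+C\bar v$ and $\|\bar v(\e t)\|_1\le m\e t$, we obtain from \eqref{heat}
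$$f(t)\le\tau^{\lambda\alpha}\ex^{\e(1-\e)t\Delta}f(\e t)
\le\tau^{\lambda\alpha}\Big(1+\frac{Cm\e t}{4\pi\e(1-\e)t}\Big)
\le\tau^{\lambda\alpha}(1+Cm).$$
Taking logarithms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Define $K$ by $\ex^K=2/(1-\theta)$, so that $1-\ex^{-K}=(1+\theta)/2$.
Assume first that $0\ne u_0\in L^1\cap L^\infty$. By \eqref{size},
$m\le4\pi\theta/\log\tau$. The inequalities
\begin{equation}\label{boot}
\bar v\le K,\qquad t|z|\le m\qquad\text{on }\R^2\times(0,T]
\end{equation}
hold for small $T>0$. Whenever they hold, Lemmas \ref{Lz} and \ref{Lv} give
\begin{gather*}
t|z|\le\alpha:=\frac m{4\pi}+Cm^{3/2}\le\frac m2,\\
1-\ex^{-\bar v}\le\alpha\log\tau+Cm\le\theta+\frac C{\sqrt{\log\tau}}<1-\ex^{-K},
\end{gather*}
provided $\tau\ge\tau_\theta$ and $\tau_\theta$ is large. Thus both bounds in
\eqref{boot} improve strictly. By continuity, they and their improvements hold for
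all $T<T_{\max}$. It follows that $t|w|\le\ex^Km/2=m/(1-\theta)$. Hence
$T_{\max}=\infty$ and $u$ is bounded. Interpolation with $\|u(t)\|_1\le\|u_0\|_1$
gives \eqref{esti}.

Now let $u_0\in\MM$ satisfy \eqref{size}. The data $\ex^{\Delta/n}u_0$ satisfy
\eqref{size} too, so the corresponding regular solutions $(u_n,v_n)$ are global and
obey \eqref{esti}, with $|v_n|\le K$. From here on constants may depend on $\tau$,
$\gamma$ and $u_0$, but not on $n$. By \eqref{esti} with $p=4$,
$$\|\nabla v_n(t)\|_\infty\le C\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s=Ct^{-1/2}.$$
By interior parabolic estimates, a subsequence of $(u_n,v_n)$ converges with all
derivatives, locally uniformly in $\R^2\times(0,\infty)$. The limit $(u,v)$ is a
smooth solution of \eqref{pop}--\eqref{ch}. It satisfies \eqref{esti}, and it is
nonnegative if $u_0\ge0$.

We pass to the limit in \eqref{D} at a fixed point $(x,t)$. For each $s\in(0,t)$ the
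spatial convolutions converge by dominated convergence. As functions of $s$, they
are bounded by
$$C\min\{(t-s)^{-3/2}s^{-1/2},\,(t-s)^{-1/2}s^{-3/2}\}
\quad\text{and}\quad C(t-s)^{-1/4}s^{-3/4},$$
respectively. Both bounds are integrable on $(0,t)$, so $(u,v)$ is a mild solution.

Finally, $\|(u\nabla v)(s)\|_1\le Cs^{-1/2}$ implies that
$$\Big|\int\big(u(t)-\ex^{t\Delta}u_0\big)\varphi\dd x\Big|
\le C\sqrt t\,\|\nabla\varphi\|_\infty,\qquad\varphi\in C_c^1(\R^2).$$
As $\|u(t)\|_1$ is bounded, $u(t)\rightharpoonup u_0$ when $t\to0$. Weak continuity
for $t>0$ follows from the smoothness of $u$.
\end{proof}

\section{Proof of the blowup result}

We show that a global radial solution dissipates its free energy, on average, no
faster than a self-similar one. This forces $tz$ to be, on average, almost as large
as for the heat flow in the region $\e t\ll|x|^2\ll t$. Under \eqref{big}, that
contradicts the bound $1-\ex^{-v}<1$.

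Let $u_0$ be as in Theorem~\ref{T2}, and put $a=M/(4\pi\tau)$. Then
$a\ge1/\log\tau$, so $\e\le\min\{a,a^2\}$ for large $\tau$. With $t_0$ from
Section~2, we introduce the variables
$$y=\frac{|x|^2}{4t},\quad\sigma=\log\frac t{t_0},\qquad
W=tw,\quad V=v,\quad Z=tz=W\ex^{-V},$$
and the notation
$$\mu=\int_0^yW,\quad\nu=a-\mu,\quad Q=\e(yV_y)_y+W,\quad\kappa=\e\gamma t,\quad
\DD=\partial_\sigma-y\partial_y .$$
Integrals without limits are taken over $0<y<\infty$. The functions $W$ and $V$ are
positive, smooth and rapidly decreasing, with $\int W=a$ and $\int V\le a$. Since
$t\partial_t=\DD$ and $t\Delta=\partial_yy\partial_y$, the system takes the form
\begin{equation}\label{ss}
W_\sigma=(yW+y\ex^VZ_y)_y,\qquad\DD\mu=y\ex^VZ_y,\qquad\DD V=Q-\kappa V .
\end{equation}
We use the following functions of $\sigma$:
\begin{gather*}
\FF=\int\Big(W\log Z+\frac\e2yV_y^2\Big),\qquad
A=\int y\ex^V\frac{Z_y^2}Z,\qquad B=\int Q^2,\\
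N=\int yW,\qquad P=\int V^2,\qquad E=B+P .
\end{gather*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_0^Yy\ex^V|Z_y|\le\Big(A\int_0^YyW\Big)^{1/2},\qquad 0<Y\le\infty .
\end{equation}
From \eqref{ss} we obtain
\begin{equation}\label{ode}
\FF_\sigma=a-A-B+\kappa\int QV,\qquad
N_\sigma\le\frac{A-N}2,\qquad P_\sigma\le2B-\frac P2 .
\end{equation}
The first relation is the classical free energy identity (see e.g.\ \cite{CC}) in
the new variables. It follows from $\FF_\sigma=\int W_\sigma\log Z-\int V_\sigma Q$,
because $\int yWZ_y/Z=-a-\int yWV_y$ and $\int yQV_y=\int yWV_y$. The other two
follow from $N_\sigma=-N-\int y\ex^VZ_y$ together with \eqref{CS}, and from
$P_\sigma=2\int QV-(1+2\kappa)P$.

The proof of Theorem~\ref{T2} rests on two lemmata, in which $\sigma$ is fixed.
The first bounds the energy by its dissipation. This approach to blowup is due to
Winkler \cite{W} and, in two dimensions, to Mizoguchi and Winkler \cite{MW}.
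Logarithmic inequalities of this kind in balls, based on the cumulated mass, are
given by Mao, Liu and Li \cite{MLL}. We prove the whole plane version that we need.

\begin{lem}\label{Llog}
There is $C=C(a,\e)$ such that $-\FF\le N+C+C\log(1+A+B)$.
\end{lem}

\begin{proof}
Let $D=1+A+B$, $y_*=1/D$ and $\xi=-yV_y$, so that $W=Q+\e\xi_y$. For $y\le y_*$ we
have $|\e\xi-\mu|=|\int_0^yQ|\le\sqrt{yD}\le1$, and in particular $|\xi|\le C$.
Integrating the identity $yW_y=y\ex^VZ_y-\xi Q-\e\xi\xi_y$ over $(0,y)$ and using
\eqref{CS}, we get
$$\Big|yW-\mu+\frac\e2\xi^2\Big|\le C\sqrt{yD},\qquad y\le y_* .$$
Therefore $q:=\mu-\mu^2/(2\e)$ satisfies $q\ge-C\sqrt{yD}$, and so
$|q|\le q+C\sqrt{yD}$ on $(0,y_*)$.

We apply the elementary inequality
\begin{equation}\label{ent}
r\log r\ge r\log s-s\qquad(r>0,\ s\ge0)
\end{equation}
with $r=yW$ and $s=|q|$, divide by $y$, and integrate over $(0,y_*)$. Note that
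\begin{gather*}
\int_0^{y_*}W\log|q|=\int_0^{\mu(y_*)}\log\Big|r-\frac{r^2}{2\e}\Big|\dd r\ge-C,
\qquad\int_0^{y_*}\frac{\sqrt{yD}}y=2,\\
\int_0^{y_*}\frac\mu y=\int_0^{y_*}W\log\frac{y_*}y\le-\int_0^{y_*}W\log y .
\end{gather*}
This gives the first of the two inequalities
\begin{equation}\label{entlow}
\int_0^{y_*}W\log W\ge\frac1{2\e}\int_0^{y_*}\frac{\mu^2}y-C,\qquad
\int_{y_*}^\infty W\log W\ge-\frac N2-2 .
\end{equation}
The second one follows from \eqref{ent} with $r=W$ and $s=\ex^{-y/2}$.

Next, choose $Y\in[1,2]$ with $V(Y)\le a$. Integration by parts gives
$$\int WV=aV(Y)+\int_0^Y\frac{\mu\xi}y-\int_Y^\infty\frac{\nu\xi}y .$$
Since $\mu\le a$ and $\nu\le\min\{a,N/y\}$, the Young inequality yields
\begin{align*}
\int WV-\frac\e2\int\frac{\xi^2}y
&\le a^2+\frac1{2\e}\Big(\int_0^Y\frac{\mu^2}y+\int_Y^\infty\frac{\nu^2}y\Big)\\
&\le a^2+\frac1{2\e}\Big(\int_0^{y_*}\frac{\mu^2}y+a^2\log(2D)+2a^{3/2}N^{1/2}\Big).
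\end{align*}
The left-hand side equals $-\FF+\int W\log W$, so the lemma follows from
\eqref{entlow}.
\end{proof}

In the second lemma it is essential that the constants do not depend on $\e$.

\begin{lem}\label{Lst}
Let $0<\e\le1$. With an absolute constant $C$, we have
\begin{gather}
\int_\e^\infty\frac{\mu^2}{y^2}\le CE,\qquad\text{and}\qquad
\mu(y)\le C\sqrt{yE}\quad\text{for }y\ge\e,\label{mu}\\
\int_{\{V\ge2L\}}W\le\frac{CE}L+C\sqrt{\e E}\quad\text{for }L\ge1,\label{trap}\\
\e y\ex^{-V}|V_y|\le2\e^{1/4}\sqrt y\,\big(1+\sqrt B\big)
\quad\text{for }y\ge\sqrt\e .\label{slope}
\end{gather}
\end{lem}

\begin{proof}
We start from a one-sided Landau inequality:
\begin{equation}\label{Lan}
\e y|V_y(y)|\le\frac{2\e yV(y)}h+\int_{y-h}^{y+h}|Q|,\qquad0<h\le y .
\end{equation}
To prove it, suppose that $\ell:=\e y|V_y(y)|-\int_{y-h}^{y+h}|Q|>0$, and recall that
$\e(yV_y)_y\le|Q|$. If $V_y(y)<0$, then $V_y\le-\ell/(2\e y)$ on $(y,y+h)$.
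If $V_y(y)>0$, then $V_y\ge\ell/(\e y)$ on $(y-h,y)$. In both cases the positivity
of $V$ forces $V(y)\ge\ell h/(2\e y)$, which is \eqref{Lan}.

Taking $h=y$, we get $\mu=\int_0^yQ-\e yV_y\le2\int_0^{2y}|Q|+2\e V$.
The Hardy inequality now gives the first bound in \eqref{mu}. The second follows
from the first, because $\mu$ is increasing. Taking $h=\sqrt\e\,y$ and using
$2V\ex^{-V}\le1$, we get $\e y\ex^{-V}|V_y|\le\sqrt\e+\e^{1/4}\sqrt{2yB}$, which
implies \eqref{slope}.

To prove \eqref{trap} we use the maximal function, as in the pointwise interpolation
inequalities of \cite{MS}. Let
$$R(y)=V(y)+\sup_{0<h\le y}\frac1{2h}\int_{y-h}^{y+h}|Q| .$$
By the Hardy--Littlewood theorem, $\int R^2\le CE$. For $y\ge\e$ the choice
$h=\sqrt{\e yV/R}$ is admissible in \eqref{Lan}, and it gives $\e yV_y^2\le16VR$.
Let $\chi(r)=\min\{1,(r/L-1)_+\}$. Then
$$\int_\e^\infty W\chi(V)=\int_\e^\infty Q\chi(V)+\int_\e^\infty\chi'(V)\,\e yV_y^2
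+\big(\e yV_y\,\chi(V)\big)\big|_{y=\e}.$$
Since $\chi(r)\le r/L$ and $r\chi'(r)\le2r/L$, the two integrals on the right sum to
at most $L^{-1}\int(|Q|+32R)V\le CE/L$. The last term is at most $\sqrt{\e B}$,
because $\e yV_y\le\int_0^yQ$. It remains to add $\mu(\e)\le C\sqrt{\e E}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that no such $\gamma_0$ exists. Then for every $n\in\mathbb N$ there is
$\gamma\in[0,\ex^{-3n}]$ for which the regular solution is global. We work with these
solutions and omit the index $n$. The symbol $o(1)$ refers to $n\to\infty$ with
$\tau$ and $u_0$ fixed. In particular, $\kappa=o(1)$ uniformly for
$0\le\sigma\le2n+1$.

\smallskip
\emph{Step 1. The mean dissipation.}
In this step only, constants may depend on $\tau$ and $u_0$, but not on $n$.
By Section~2, the values $\FF(0)$, $N(0)$ and $P(0)$ are bounded from above. Put
$$G=-\FF-N-\frac P4,\qquad\Sigma=A+B+N+P .$$
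For large $n$ we have $\kappa\le\frac14$ on $[0,2n+1]$, so that
$\kappa|\int QV|\le B/4+P/16$. By \eqref{ode} and Lemma~\ref{Llog},
$$G_\sigma\ge\frac\Sigma{16}-a,\qquad G\le C+C\log(1+\Sigma).$$
Hence $G_\sigma\ge c\,\ex^{G/C}-C$ with $c>0$. A solution of this inequality which
exceeds a sufficiently large constant becomes infinite within one unit of time.
Therefore $G\le C$ on $[0,2n]$, and consequently
$\int_0^{2n}\Sigma\dd\sigma\le Cn$.

Choose $S\in[n,2n]$ with $\Sigma(S)\le C$. Then also $-\FF(S)\le C$. Writing
$\la f\ra=S^{-1}\int_0^Sf\dd\sigma$ and averaging \eqref{ode}, we obtain
\begin{equation}\label{avg}
\la A+B\ra\le a+o(1),\qquad\la N\ra\le\la A\ra+o(1),\qquad
\la P\ra\le4\la B\ra+o(1).
\end{equation}

From now on, $c$ and $C$ are \emph{absolute} positive constants. We take $\tau$
larger than an absolute constant, and then $n$ so large that each of the $o(1)$
terms below is at most $\e\min\{1,a^2\}$.

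\smallskip
\emph{Step 2. The dissipation due to the chemical.}
Let $\beta=\la E\ra$. By \eqref{CS}, $\int Z=-\int yZ_y\le(N+A)/2$. So \eqref{avg}
gives $\la\int Z\ra\le\la A\ra+o(1)$, and then
\begin{equation}\label{rough}
\la A\ra\le2a,\qquad\la N\ra\le2a,\qquad
\beta\le5\Big\la\int(W-Z)\Big\ra+o(1)\le6a .
\end{equation}
Since $Z(y)\le\int_y^\infty|Z_y|$, the Minkowski and Cauchy--Schwarz inequalities give
$$\Big(\int Z^2\Big)^{1/2}\le\int\sqrt y\,|Z_y|\le\sqrt{aA}.$$
On the set $\{V<2L\}$ we have $W-Z\le\ex^{2L}ZV$. On its complement we use
\eqref{trap}. Thus \eqref{rough} implies
$$\beta\le C\ex^{2L}a\sqrt\beta+\frac{C\beta}L+C\sqrt{\e\beta}+\e .$$
Choosing $L$ as a large absolute constant and recalling that $\e\le a^2$, we get
\begin{equation}\label{beta}
\beta\le Ca^2 .
\end{equation}

\smallskip
\emph{Step 3. An upper bound for $Z$.}
The function $\psi=1-\ex^{-V}$ satisfies $0\le\psi\le\min\{1,V\}$ and
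\begin{equation}\label{psi}
\DD\psi=\ex^{-V}(Q-\kappa V)\ge Z+\e(y\psi_y)_y-\kappa V .
\end{equation}
We multiply \eqref{psi} by $k(y)=1/(y+\e)$ and integrate by parts:
$$\int Zk\le\frac{\rm d}{{\rm d}\sigma}\int\psi k+\int\psi\,(yk-\e yk')'
+\frac{\kappa a}\e .$$
The function $yk-\e yk'=1-\e^2/(y+\e)^2$ increases from $0$ to $1$, and
$0\le\int\psi k\le a/\e$. Hence
\begin{equation}\label{upper}
\int\frac{\la Z(y)\ra}{y+\e}\dd y\le1+o(1)\le1+\e .
\end{equation}

\smallskip
\emph{Step 4. Two lower bounds for $Z$.}
Let $f_1=a-\ex^{-V}\mu$ and $f_2=\ex^{-V}\nu$. By \eqref{ss},
$$\DD f_1=-yZ_y+\mu\,\DD\psi,\qquad\DD f_2=-yZ_y-\nu\,\DD\psi .$$
Put $J_i(y,\sigma)=\int_y^\infty f_i\dd\eta/\eta$. Dividing by $y$ and integrating
over $(y,\infty)$, we find
\begin{align*}
Z(y)&=\partial_\sigma J_1+f_1(y)-\int_y^\infty\mu\,\DD\psi\,\frac{{\rm d}\eta}\eta,\\
Z(y)&=\partial_\sigma J_2+f_2(y)+\int_y^\infty\nu\,\DD\psi\,\frac{{\rm d}\eta}\eta .
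\end{align*}
Since $0\le f_i\le\nu+aV$ and $\int\nu=N$, we have $0\le J_i\le(N+a^2)/\e$ for
$y\ge\e$. So $\la\partial_\sigma J_i\ra\ge-J_i(y,0)/S=-o(1)$, uniformly in $y\ge\e$.

In the first formula we use $f_1\ge a-\mu$ and $\DD\psi\le|Q|$. By \eqref{mu} and
\eqref{beta},
\begin{equation}\label{low1}
\la Z(y)\ra\ge a-C\sqrt{y\beta}-C\beta-o(1)\ge a-Ca\sqrt y-Ca^2,\qquad y\ge\e .
\end{equation}

In the second formula we use $f_2\ge0$ and \eqref{psi}. The function
$\rho(\eta)=\nu(\eta)/\eta$ is decreasing and $0\le\rho\le a/\eta$. So an integration
by parts and \eqref{slope} give, for $y\ge\e^{1/4}$,
\begin{align*}
\Big|\int_y^\infty\e(\eta\psi_\eta)_\eta\,\rho\dd\eta\Big|
&\le2\e^{1/4}\big(1+\sqrt B\big)
\Big(\sqrt y\,\rho(y)-\int_y^\infty\sqrt\eta\,\rho'\dd\eta\Big)\\
&\le6a\e^{1/4}\big(1+\sqrt B\big)y^{-1/2}\le6a\e^{1/8}\big(1+\sqrt B\big).
\end{align*}
Using \eqref{beta} and $1\le a\log\tau$, we arrive at
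\begin{equation}\label{low2}
\la Z(y)\ra\ge\Big\la\int_y^\infty Z\nu\,\frac{{\rm d}\eta}\eta\Big\ra
-Ca^2\e^{1/8}\log\tau,\qquad y\ge\e^{1/4}.
\end{equation}

\smallskip
\emph{Step 5. The number $a$ is small.}
For $y_1\in(0,1)$ and $L\ge1$ consider the set
$$\Gamma(\sigma)=\{y\in[y_1,16]:\ V<2L,\ \nu\ge a/8\}.$$
By \eqref{mu}, \eqref{trap}, \eqref{rough} and \eqref{beta}, if $y_1\ge\e$ then
\begin{align*}
\Big\la\int_{(0,\infty)\setminus\Gamma}W\Big\ra
&\le\la\mu(y_1)\ra+\frac{\la N\ra}{16}+\frac{C\beta}L+C\sqrt{\e\beta}+\frac a8\\
&\le a\Big(\frac14+C\sqrt{y_1}+\frac CL+C\sqrt\e\Big).
\end{align*}
We fix absolute constants $y_1$ and $L$ such that this is at most $a/2$ for all
large $\tau$. On $\Gamma$ we have $Z\nu/y\ge\ex^{-2L}aW/128$. Hence \eqref{low2} gives
$\la Z(y)\ra\ge ca^2$ for $\e^{1/4}\le y\le y_1$. Inserting this in \eqref{upper}, we
obtain
\begin{equation}\label{small}
a^2\log\tau\le C .
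\end{equation}

\smallskip
\emph{Step 6. Conclusion.}
We integrate \eqref{low1} against ${\rm d}y/(y+\e)$ over $(\e,1)$. Since
$\int_\e^1{\rm d}y/(y+\e)=\log\frac{1+\tau}2$, inequality \eqref{upper} gives
$$a(1-Ca)\log\tau\le1+\e+Ca .$$
By \eqref{small}, $Ca\le\frac12$ for large $\tau$, and so $a\log\tau\le5$.
Substituting this back, we get $a\log\tau\le1+C_0/\log\tau$ with an absolute
constant $C_0$. So far \eqref{big} has been used only through $a\ge1/\log\tau$.
With this value of $C_0$, the last estimate contradicts \eqref{big}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Theorem~\ref{T1} gives $M_*\ge4\pi\theta\tau/\log\tau$ for each $\theta<1$,
$\tau\ge\tau_\theta$ and $\gamma\ge0$. For $\gamma=0$, the upper bound is
Theorem~\ref{T2}. For $\gamma>0$, take the solution from Theorem~\ref{T2} with
degradation rate $\gamma_0$, and apply \eqref{scal} with $\lambda^2=\gamma/\gamma_0$.
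\end{proof}

\begin{rem}
Let $M_\tau$ be the maximal mass of a positive self-similar solution for $\gamma=0$.
It is shown in \cite{BCD} that
$\frac{4\pi}{\ex}\frac{\tau-1}{\log\tau}\le M_\tau\le8\pi(\tau+1)$ for $\tau>1$.
The profiles of these solutions are radial and rapidly decreasing, and they are
stationary solutions of \eqref{ss} with $\kappa=0$ and $\int V=a$. The proof above
therefore applies to them, and gives
$M_\tau\le\frac{4\pi\tau}{\log\tau}\big(1+\frac{C_0}{\log\tau}\big)$ for
$\tau\ge\tau_0$.

Theorem~\ref{T1} makes no uniqueness claim for measures. As observed in \cite{BGK},
the results of \cite{BCD} show that uniqueness fails for $u_0=M\delta_0$ with
$8\pi<M<M_\tau$. We do not know whether the radial symmetry in Theorem~\ref{T2}
can be dropped.
\end{rem}

\end{document}
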